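\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}

\begin{document}

\title{On the Stability Region of Three-Node Random Multiple Access with Energy Harvesting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study slotted ALOHA with independent Bernoulli arrivals of packets and of energy. For two nodes, Jeon and Ephremides showed that the stability region, taken over all transmission probabilities, equals the region of saturated throughputs that the harvested energy can sustain. For three nodes this equality has been open even with unlimited energy on the collision channel, where it is the first unresolved case of a conjecture going back to Tsybakov and Mikhailov. We obtain two results. First, we prove the three-node equality for all harvesting rates on a class of multipacket reception channels that includes the collision channel. Second, we show that the equality is false for general multipacket reception. Under Rayleigh fading the two results are complementary: equality holds if and only if $\theta+G_3/G_1+G_3/G_2\geq1$, where $\theta$ is the decoding threshold and $G_1,G_2\geq G_3$ are the mean received powers. Both results rest on a correlation inequality for two interacting queues.
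\end{abstract}

\begin{IEEEkeywords}
Slotted ALOHA, energy harvesting, stability region, interacting queues, multipacket reception, positive correlation
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{ node} that lives on harvested energy can transmit only when it holds both a packet and the energy to send it. When such nodes share a receiver through ALOHA, the service of each queue therefore depends on all queues and all batteries. Jeon and Ephremides \cite{jeon} determined the stability region of this system for two nodes with multipacket reception (MPR). Their region consists of the throughputs of two saturated nodes whose transmission probabilities do not exceed their harvesting rates. Later work has considered radio-frequency harvesting \cite{ibrahim} and an infinite population of users \cite{foss}. Here we keep the model of \cite{jeon} and ask whether its answer extends beyond two nodes.

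The question contains a classical one. For the collision channel with unlimited energy, Tsybakov and Mikhailov \cite{tsybakov} solved the two-node and the symmetric cases. It was conjectured \cite{tsybakov,rao} that, for any number of nodes, the stability region over all transmission probabilities equals the saturated throughput region, which is also the capacity region of the collision channel without feedback \cite{massey}. Anantharam \cite{anantharam} proved this for a particular arrival process that is correlated across nodes, by showing with Harris's inequality \cite{harris} that the queues are positively correlated. Szpankowski \cite{szpankowski} gave exact stability conditions for fixed transmission probabilities. These involve stationary probabilities of smaller systems and, to our knowledge, have not been optimized even for three nodes. Bordenave, McDonald and Proutiere \cite{bordenave} proved the conjecture asymptotically in the number of nodes. For MPR channels, the two-node region was found in \cite{naware}, and Luo and Ephremides \cite{luo} derived the general equality from a conjectured ``sensitivity monotonicity'' property. We know of no proof of the equality for independent arrivals and any fixed number of nodes greater than two; see \cite{xie} for an account of the problem.

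In this paper we treat three nodes. We give an explicit condition on the channel under which the two regions coincide for the given harvesting rates. The collision channel satisfies it, which proves the three-node conjecture for independent Bernoulli arrivals. We also show that when the condition fails at the full harvesting rate, the stability region is strictly larger. Hence the equality cannot hold for all MPR channels. The idea of obtaining the converse from positive correlation is Anantharam's. Harris's inequality does not apply in our model, because departures that exclude one another make the queue increments negatively correlated. Our main step is a different proof of positive correlation for two queues, based on the action of one slot on a product of geometric measures. Batteries also destroy the sample-path dominance on which the classical arguments rely \cite{jeon}, and we work with fluid limits instead. We do not settle the collision channel with four or more nodes.

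Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. Section \ref{sec:analysis} proves the equality, Section \ref{sec:strict} proves the strict inclusion, and Section \ref{sec:conclusion} concludes. The computation for Rayleigh fading is in the Appendix.

\section{System Model}\label{sec:model}

\subsection{General Description of the Model}

There are three nodes, each with a packet queue and a battery of infinite capacity. In slot $n$, node $i$ receives $A_i(n)$ packets and $H_i(n)$ chunks of energy, and tosses a coin $C_i(n)$. These variables are mutually independent and Bernoulli, with means $\lambda_i$, $\delta_i\in(0,1]$ and $p_i$. Let $Q_i(n)$ and $B_i(n)$ be the contents of the queue and of the battery. The transmission indicator is
\[
X_i(n)=C_i(n)\,1\{Q_i(n)>0,\ B_i(n)>0\},
\]
and $D_i(n)\leq X_i(n)$ indicates a successful transmission. The dynamics are
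\[
Q_i(n+1)=Q_i(n)-D_i(n)+A_i(n),\qquad B_i(n+1)=B_i(n)-X_i(n)+H_i(n).
\]
A node is \emph{unconstrained} if the condition $B_i(n)>0$ is dropped. This is the effect of $\delta_i=1$, so $\bd=\boldsymbol 1$ gives classical ALOHA. A node is \emph{saturated} if the condition $Q_i(n)>0$ is dropped, that is, if it sends dummy packets when it has no others.

\subsection{Multipacket Reception Channel}\label{sec:channel}

Node $i$ has received power $W_i(n)\geq0$, identically distributed over slots. The powers are independent across nodes and slots and independent of all other inputs. When the set of transmitters is $\M$, the packet of $i\in\M$ is decoded if
\begin{equation}\label{eq:sinr}
W_i\geq\theta\Big(N_0+\sum_{j\in\M\setminus\{i\}}W_j\Big),
\end{equation}
where $\theta>0$ is the decoding threshold and $N_0>0$ is the noise power. Let $q_{i|\M}$ be the probability of \eqref{eq:sinr}. We assume that $q_{i|\{i\}}>0$ and, in line with \cite{jeon}, that an additional interferer strictly lowers every positive $q_{i|\M}$. The collision channel is the case $W_i\equiv1$, $\theta=2$, $N_0=1/4$. Rayleigh fading is the case in which $W_i$ is exponential with mean $G_i$.

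\subsection{Stability Criteria}

The system is \emph{stable} if, from every initial state and for every $i$,
\[
\lim_{x\to\infty}\liminf_{n\to\infty}\Pr[Q_i(n)<x]=1.
\]
Let $\fS(\bd,\bp)$ be the set of stable arrival vectors $\bl$, and let $\fS(\bd)$ be the closure of $\bigcup_{\bp\in[0,1]^3}\fS(\bd,\bp)$. We use Loynes' theorem \cite{loynes}: a queue with jointly stationary and ergodic arrivals and offered service is stable if the mean arrival rate is less than the mean service rate.

\section{Main Result}\label{sec:main}

If the nodes transmit independently with probabilities $\bx=(x_1,x_2,x_3)$, node $i$ has throughput
\[
\mu_i(\bx)=\sum_{\M\ni i}q_{i|\M}\prod_{j\in\M}x_j\prod_{j\notin\M}(1-x_j).
\]
This function is proportional to $x_i$ and nonincreasing in the other coordinates. The \emph{saturated throughput region} is the compact set
\[
\fT(\bd)=\{\bl\succeq\boldsymbol0:\ \bl\preceq\boldsymbol\mu(\bx)\ \text{for some}\ \boldsymbol0\preceq\bx\preceq\bd\},
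\]
where $\preceq$ is the componentwise order.

Fix a node $k$ and call the other two $i$ and $j$. For $z\in[0,1]$, define the following quantities, together with those obtained by exchanging $i$ and $j$:
\begin{align*}
s_i&=(1-z)\,q_{i|\{i\}}+z\,q_{i|\{i,k\}},&
\Delta_i&=s_i-(1-z)\,q_{i|\{i,j\}}-z\,q_{i|\{i,j,k\}},\\
\alpha_i&=q_{k|\{k\}}-q_{k|\{i,k\}},&
\Gamma&=q_{k|\{k\}}-q_{k|\{i,k\}}-q_{k|\{j,k\}}+q_{k|\{i,j,k\}}.
\end{align*}
When $k$ transmits with probability $z$, a packet of $i$ succeeds with probability $s_i$ if $j$ is silent and $s_i-\Delta_i$ otherwise. By our assumption on the channel, $s_i>0$ implies $\Delta_i>0$. Finally, let
\[
\Xi_k(z)=\alpha_i\Delta_is_j+\alpha_j\Delta_js_i-\Gamma s_is_j .
\]
This quantity compares two effects on node $k$ of simultaneous transmissions by $i$ and $j$. They cause retransmissions, which the first two terms account for. They also concentrate interference in fewer slots, which the last term accounts for.

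\begin{theorem}\label{thm:main}
For every channel of Section \ref{sec:channel} and every $\bd\in(0,1]^3$, we have $\fT(\bd)\subseteq\fS(\bd)$. Moreover:
\begin{enumerate}
\item[(i)] If $\Xi_k(z)\geq0$ for all $k$ and all $z\in[0,\delta_k]$, then $\fS(\bd,\bp)\subseteq\fT(\min(\bp,\bd))$ for every $\bp$, with the minimum taken componentwise, and
\[
\fS(\bd)=\fT(\bd).
\]
\item[(ii)] If $\Xi_k(\delta_k)<0$ for some $k$, then $\fS(\bd)$ is strictly larger than $\fT(\bd)$.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:analysis} and \ref{sec:strict}. The condition in (i) is used only when all three arrival rates are positive. The section $\lambda_3=0$ therefore recovers the two-node region of \cite{jeon} for every channel.

\begin{corollary}
On the collision channel, for every $\bd$,
\[
\fS(\bd)=\Big\{\bl\succeq\boldsymbol0:\ \lambda_i\leq x_i\prod_{j\neq i}(1-x_j)\ \text{for all $i$, for some}\ \boldsymbol0\preceq\bx\preceq\bd\Big\}.
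\]
In particular, the conjecture of \cite{tsybakov,rao} holds for three nodes with independent Bernoulli arrivals.
\end{corollary}

Indeed, here $s_i=\Delta_i=1-z$ and $\alpha_i=\Gamma=1$, so that $\Xi_k(z)=(1-z)^2$.

\begin{corollary}\label{cor:rayleigh}
Under Rayleigh fading with $G_3\leq\min(G_1,G_2)$, and for every $\bd$, the equality $\fS(\bd)=\fT(\bd)$ holds if and only if
\[
\theta+\frac{G_3}{G_1}+\frac{G_3}{G_2}\geq1 .
\]
\end{corollary}

This follows from the Appendix. Thus the equality holds for all power levels when $\theta\geq1$, and it fails for some power levels whenever $\theta<1$. One example of failure is $\theta=1/2$ with $G_1=G_2=5G_3$. Adding nodes with zero arrival rate gives a counterexample for any number of nodes greater than two.

\section{Stability Analysis}\label{sec:analysis}

We first prove the inner bound. We then establish the correlation inequality and use it to prove the outer bound.

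\subsection{Sufficient Condition}

The unconstrained system is monotone. If two copies use the same random inputs and start with ordered queue vectors, they remain ordered, because a decoded packet is still decoded when interferers are removed. For the same reason, saturating a node can only enlarge the queues.

\begin{lemma}\label{lem:inner}
Let $p_i<\delta_i$ for all $i$. If the unconstrained system is stable, so is the original system. This is the case if, for each $i$, either $\lambda_i<\mu_i(\bp)$ or $\lambda_i=0$.
\end{lemma}
\begin{IEEEproof}
We have $B_i(n)\geq\sum_{u<n}(H_i(u)-C_i(u))\to\infty$ almost surely. Hence the probability $\varepsilon_m$ that some battery is empty at some time $n\geq m$ tends to zero. Outside that event, the queues from time $m$ onward are those of the unconstrained system started at $\boldsymbol Q(m)$, which has finitely many possible values. The limit in the definition of stability is thus at least $1-\varepsilon_m$ for every $m$. For the last assertion, saturate all the unconstrained nodes. Node $i$ is then offered i.i.d.\ service of mean $\mu_i(\bp)$, and Loynes' theorem applies.
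\end{IEEEproof}

\subsection{A Correlation Inequality for Two Queues}\label{sec:corr}

In this subsection nodes 1 and 2 are unconstrained, and node 3 transmits in each slot independently with probability $z$. We use the notation of Section \ref{sec:main} with $k=3$, and write $j'=3-j$ for $j\in\{1,2\}$. The queue lengths after service, $R_j(n)=Q_j(n)-D_j(n)$, form a Markov chain $R(n)$ on $\mathbb Z_+^2$. We call it the \emph{reduced chain} and denote its kernel by $K$.

Let $\tau$ be the probability that nodes 1 and 2 both succeed when both transmit. We claim that
\begin{equation}\label{eq:kappa}
\kappa\triangleq\Delta_1+\Delta_2+\tau-s_1s_2\geq0 .
\end{equation}
Let $I=X_3W_3$ and $S_j=\{W_j\geq\theta(N_0+I)\}$. The interference of $j'$ removes a part of $S_j$ of probability $\Delta_j$, so $\tau\geq\Pr[S_1\cap S_2]-\Delta_1-\Delta_2$. Given $I$, the events $S_1$ and $S_2$ are independent, and their conditional probabilities are nonincreasing in $I$. Chebyshev's association inequality gives $\Pr[S_1\cap S_2]\geq s_1s_2$, which proves \eqref{eq:kappa}.

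For $r\in(0,1]^2$ and $m\in\mathbb Z_+^2$, put
\[
\pi_r(m)=r_1^{m_1}r_2^{m_2},\qquad \xi_j(m)=\frac{1\{m_j>0\}}{r_j}-1,\qquad y_j=p_j\big(\lambda_j+(1-\lambda_j)r_j\big).
\]

\begin{lemma}\label{lem:key}
We have $\pi_rK=g_r\pi_r$, where
\begin{align}
g_r&=1+\sum_{j=1}^2\big(\lambda_j-s_jy_j+\Delta_jy_1y_2\big)\xi_j+c\,\xi_1\xi_2,\label{eq:g}\\
c&=(s_1y_1-\lambda_1)(s_2y_2-\lambda_2)+\kappa\,y_1y_2.\nonumber
\end{align}
Moreover, if $\gamma$ is a function with $e^{\gamma}\geq g_r$, for instance $\gamma=g_r-1$, then for all $m$, $n$ and $a$,
\begin{equation}\label{eq:tail}
\Pr\Big[\sum_{u=1}^n\gamma(R(u))\leq\log\pi_r(m)-a\ \Big|\ R(0)=m\Big]\leq(2n+1)^2e^{-a}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We follow the factor $r_j^{m_j}$ through one slot, and express all masses at level $m_j$ relative to $r_j^{m_j}$. After the arrival, the mass is
\[
1-\lambda_j+\lambda_j1\{m_j>0\}/r_j=1+\lambda_j\xi_j .
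\]
The part of it that transmits is $y_j(1+\xi_j)$. The silent part is therefore $v_j=1+\lambda_j\xi_j-y_j(1+\xi_j)$. The mass that transmits from level $m_j+1$ is $y_j$. Thus a transmission with outcome $D_j$ contributes $y_j(1+\xi_j-D_j\xi_j)$ to level $m_j$ after service. Summing over the four transmission patterns and averaging over the outcomes gives
\begin{align*}
g_r={}&v_1v_2+\sum_{j}v_{j'}\,y_j(1+\xi_j-s_j\xi_j)\\
&+y_1y_2\Big[(1+\xi_1)(1+\xi_2)-\sum_j(s_j-\Delta_j)\xi_j(1+\xi_{j'})+\tau\xi_1\xi_2\Big]\\
={}&(1+\lambda_1\xi_1)(1+\lambda_2\xi_2)-\sum_jy_j\xi_j\big[s_j(1+\lambda_{j'}\xi_{j'})-\Delta_jy_{j'}(1+\xi_{j'})\big]+\tau y_1y_2\xi_1\xi_2 .
\end{align*}
The coefficient of $\xi_1\xi_2$ is $\lambda_1\lambda_2-s_1y_1\lambda_2-s_2y_2\lambda_1+(\Delta_1+\Delta_2+\tau)y_1y_2=c$. The remaining terms are those of \eqref{eq:g}.

The kernel $\tilde K(m,m')=K(m,m')e^{-\gamma(m')}$ satisfies $\pi_r\tilde K\leq\pi_r$. Hence $\pi_r(m)\tilde K^n(m,m')\leq\pi_r(m')\leq1$. At most $(2n+1)^2$ states $m'$ can be reached from $m$ in $n$ steps, so
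\[
E\Big[\exp\Big(-\sum_{u=1}^n\gamma(R(u))\Big)\ \Big|\ R(0)=m\Big]\leq\frac{(2n+1)^2}{\pi_r(m)} .
\]
Markov's inequality gives \eqref{eq:tail}.
\end{IEEEproof}

The passage from \eqref{eq:g} to \eqref{eq:tail} is an adjoint form of a standard device of Donsker and Varadhan \cite{dv}. What matters here is that $c>0$ at the relevant value of $r$, as we now show.

Let $\rho_1,\rho_2,\rho_{12}$ be the frequencies of the events $\{R_1>0\}$, $\{R_2>0\}$ and their intersection. They may be stationary probabilities or local time averages. Given $R(n)$, the two nodes transmit independently in the next slot, node $j$ with probability $p_j(\lambda_j+(1-\lambda_j)1\{R_j(n)>0\})$. The frequencies $x_j$ of transmissions and $x_{12}$ of simultaneous transmissions are therefore
\begin{equation}\label{eq:rates}
\begin{aligned}
x_j&=p_j\big(\lambda_j+(1-\lambda_j)\rho_j\big),\\
x_{12}&=x_1x_2+p_1p_2(1-\lambda_1)(1-\lambda_2)(\rho_{12}-\rho_1\rho_2),
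\end{aligned}
\end{equation}
and $x_{12}\geq p_1p_2\lambda_1\lambda_2$. Suppose that departures balance arrivals:
\begin{equation}\label{eq:flow}
\lambda_j=s_jx_j-\Delta_jx_{12},\qquad j=1,2.
\end{equation}
Suppose also that all $\lambda_j$, $p_j$, $s_j$ and $\rho_j$ are positive. Choose $r=(\rho_1,\rho_2)$. Then $y_j=x_j$ and each $\xi_j$ has mean zero, so by \eqref{eq:kappa},
\begin{equation}\label{eq:cov}
\text{mean of }(g_r-1)=c\,\frac{\rho_{12}-\rho_1\rho_2}{\rho_1\rho_2},\qquad c=\Delta_1\Delta_2x_{12}^2+\kappa x_1x_2>0 .
\end{equation}
Since \eqref{eq:tail} rules out a negative mean, it will yield $x_{12}\geq x_1x_2$.

It remains to see how this affects node 3, whose throughput is
\[
d_3=z\big(q_{3|\{3\}}-\alpha_1x_1-\alpha_2x_2+\Gamma x_{12}\big).
\]
Let $s_1s_2>0$, and suppose that both $(x_1,x_2,x_{12})$ and $(x_1^*,x_2^*,x_1^*x_2^*)$ satisfy \eqref{eq:flow}. With $h=x_{12}-x_1^*x_2^*$, subtraction gives
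\begin{equation}\label{eq:compare}
x_j-x_j^*=\frac{\Delta_j}{s_j}\,h,\qquad d_3-\mu_3(x_1^*,x_2^*,z)=-\frac{z\,\Xi_3(z)}{s_1s_2}\,h .
\end{equation}

\subsection{Necessary Condition}

Throughout this subsection, $z_i=\min(p_i,\delta_i)$ and $\bz=(z_1,z_2,z_3)$. We first compare a saturated node with an i.i.d.\ transmitter. Part (a) below is the discrete-time Burke theorem \cite{hsu}.

\begin{lemma}\label{lem:burke}
Let node $k$ be saturated, with $B_k(0)\in\{0,1\}$. Let $\Pr^\circ$ refer to the system in which $X_k$ is replaced by an independent i.i.d.\ Bernoulli sequence of mean $z_k$. Let the event $\mathcal E$ depend on $C_k$ and $H_k$ only through $X_k(0),\dots,X_k(n-1)$.
\begin{enumerate}
\item[(a)] If $p_k>\delta_k$, then $\Pr[\mathcal E]\leq C\Pr^\circ[\mathcal E]$, where $C$ depends only on $p_k$ and $\delta_k$.
\item[(b)] If $p_k\leq\delta_k$ and $p_k<1$, and $L_n$ is the number of slots $u<n$ with $B_k(u)=0$, then $\Pr[\mathcal E,\,L_n\leq l]\leq(1-p_k)^{-l}\Pr^\circ[\mathcal E]$.
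\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The sequence $X_k$ is a function of $C_k$ and $H_k$ alone, so it suffices to compare the probabilities of each binary word. We drop the index $k$.

(a) Let $r=\delta(1-p)/(p(1-\delta))<1$, with the convention $0^0=1$. Let $\beta$ be the law of the sum of a geometric variable with masses $(1-r)r^m$ and an independent Bernoulli variable of mean $\delta$. Then $\beta(0)=(1-r)(1-\delta)$, and $\beta(m)=(1-r)r^{m-1}\delta/p$ for $m\geq1$. If $B$ has law $\beta$, then
\[
\Pr[X=1,\,B-X=m]=\delta(1-r)r^m,\qquad\Pr[X=0,\,B-X=m]=(1-\delta)(1-r)r^m .
\]
So the next battery level has law $\beta$ and is independent of $X$. By induction, the transmissions are i.i.d.\ with mean $\delta$ when $B(0)$ has law $\beta$. Take $C=1/\min(\beta(0),\beta(1))$.

(b) Given the harvests, a word determines the battery path. If the word is feasible, its conditional probability is its i.i.d.\ probability divided by $1-p$ for each slot in which the battery is empty.
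\end{IEEEproof}

For a nonempty set $U$ of nodes, let $\mathcal H_U$ be the hypothetical system in which the nodes of $U$ are saturated. The other queues start empty and every battery starts with one chunk. Such systems were introduced in \cite{rao}. We study $\mathcal H_U$ through pathwise fluid limits, in the manner of \cite{dai}.

Consider the processes $Q_i$ for $i\notin U$, the processes $B_i$, and the running counts of the slots of each type listed below. All have increments bounded by one. Rescale each process $Y$ to $Y(\lfloor nt\rfloor)/n$ for $t\in[0,1]$. By the Arzel\`a--Ascoli theorem, every sequence $n\to\infty$ has a subsequence along which they all converge uniformly to Lipschitz functions. We call these functions a \emph{fluid limit}, and write $\bar Q_i$ and $\bar B_i$ for the limits of $Q_i$ and $B_i$.

A time $t\in(0,1)$ is \emph{regular} if all the limits are differentiable there, which is true of almost every $t$. The derivatives of the counts at a regular time are denoted as follows:
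\begin{itemize}
\item $f_\M$, for slots whose set of transmitters is $\M$;
\item $d_i$ and $\omega_i$, for slots with $D_i=1$ and with $B_i=0$, respectively;
\item if $U=\{3\}$, also $\rho_1,\rho_2,\rho_{12}$ as in Section \ref{sec:corr}.
\end{itemize}
Put $x_i=\sum_{\M\ni i}f_\M$ and $x_{12}=\sum_{\M\supseteq\{1,2\}}f_\M$. Node $i$ is \emph{backlogged} at $t$ if $i\in U$ or $\bar Q_i(t)>0$.

\begin{lemma}\label{lem:fluid}
Almost surely, every fluid limit of $\mathcal H_U$ has the following properties at every regular time.
\begin{enumerate}
\item[(a)] $d_i=\sum_{\M\ni i}q_{i|\M}f_\M$. If $i$ is not backlogged, then $d_i=\lambda_i$. If $\bar B_i=0$, then $x_i=\delta_i$.
\item[(b)] If $i$ is backlogged, then $x_i\geq z_i$, with equality when $i\in U$. Moreover, $X_i$ is independent of the other two transmission indicators under the law $f$:
\begin{equation}\label{eq:indep}
f_{\M\cup\{i\}}=x_i\big(f_\M+f_{\M\cup\{i\}}\big)\qquad\text{for all }\M\not\ni i.
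\end{equation}
\item[(c)] Let $U=\{3\}$ and $z=z_3$, and let $\lambda_j,p_j,s_j>0$ for $j=1,2$. If $\bar Q_1=\bar Q_2=0$, then \eqref{eq:flow} holds. If in addition $\bar B_1\bar B_2>0$, then $x_{12}\geq x_1x_2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We use repeatedly that a martingale with bounded increments is almost surely $o(n)$, so that it vanishes in every fluid limit.

(a) This fact gives the formula for $d_i$, as well as $\bar Q_i'=\lambda_i-d_i$ and $\bar B_i'=\delta_i-x_i$. A nonnegative function has zero derivative at any interior zero at which it is differentiable.

(b) Let $\M_{-i}(u)$ be the set of transmitters other than $i$ in slot $u$. On a fluid neighborhood of $t$, node $i$ has a packet in every slot once $n$ is large. The martingale with increments $(C_i(u)-p_i)1\{B_i(u)>0,\,\M_{-i}(u)=\M\}$ then shows that
\[
x_i=p_i(1-\omega_i),\qquad\big|f_{\M\cup\{i\}}-p_i(f_\M+f_{\M\cup\{i\}})\big|\leq\omega_i .
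\]
If $\omega_i=0$, we obtain $x_i=p_i$ and \eqref{eq:indep}.

If $\omega_i>0$, then $\bar B_i(t)=0$, and hence $\delta_i=x_i<p_i$. For $\eta>0$, consider the event that there exist $m<m'\leq n$ such that $B_i(m)=0$, node $i$ has a packet throughout $[m,m')$, and
\[
\Big|\sum_{u=m}^{m'-1}(X_i(u)-\delta_i)\,1\{\M_{-i}(u)=\M\}\Big|>\eta n .
\]
On such an interval the system agrees with the one in which $i$ is saturated from time $m$. In the latter system the sum is a martingale under $\Pr^\circ$. By the Markov property at $m$, Lemma \ref{lem:burke}(a) and Azuma's inequality, the event has probability at most $2Cn^2e^{-\eta^2n/2}$. Almost surely, for every rational $\eta>0$, it occurs for only finitely many $n$.

Since $\omega_i>0$, for every $\varepsilon>0$ the interval $[nt,n(t+\varepsilon)]$ contains a slot with $B_i=0$ for large $n$ in the subsequence. Starting the sum at that slot and letting $\eta,\varepsilon\to0$, we see that its fluid limit is constant on a right neighborhood of $t$. This is \eqref{eq:indep} with $x_i=\delta_i$.

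In both cases $x_i\geq z_i$. Now let $i\in U$. If $p_i\leq\delta_i$, the second case is impossible, so $\omega_i=0$ and $x_i=p_i$. If $p_i>\delta_i$, then $\bar B_i'=\delta_i-p_i<0$ almost everywhere on $\{\bar B_i>0\}$. As $\bar B_i(0)=0$, it follows that $\bar B_i\equiv0$ and $x_i=\delta_i$.

(c) Equation \eqref{eq:flow} follows from (a) and from (b) applied to node 3. Fix a rational $r\in(0,1]^2$ and a rational $\eta>0$. Let $\mathcal E_n$ be the event that there exist $m<m'<n$ such that batteries 1 and 2 are nonempty in slots $m+1,\dots,m'$ and
\[
\sum_{u=m+1}^{m'}\big(g_r(R(u))-1\big)\leq\log\pi_r(R(m))-\eta n .
\]
Under $\Pr^\circ$ for node 3, the process $R$ moves as the reduced chain while those batteries are nonempty. Hence \eqref{eq:tail} gives $\Pr^\circ[\mathcal E_n]\leq n^2(2n+1)^2e^{-\eta n}$.

We deduce that, almost surely, only finitely many $\mathcal E_n$ occur. If $p_3>\delta_3$, this follows from Lemma \ref{lem:burke}(a). If $p_3=\delta_3=1$, the two laws coincide. In the remaining case, the proof of (b) showed that $\omega_3=0$ in every fluid limit, so $L_n=o(n)$ almost surely. We then apply Lemma \ref{lem:burke}(b) with $l=\varepsilon n$, where $(1-p_3)^{-\varepsilon}<e^{\eta}$.

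At the given time $t$ we have $R(\lfloor nt\rfloor)=o(n)$, and both batteries are nonempty on a fluid neighborhood of $t$. The fluid limit of $\sum_u(g_r(R(u))-1)$ therefore has nonnegative derivative at $t$. This derivative is the mean of $g_r-1$ under the frequencies $\rho_1,\rho_2,\rho_{12}$. By continuity in $r$, that mean is nonnegative for every $r\in(0,1]^2$. The martingale law also gives \eqref{eq:rates} at $t$. If $\rho_1\rho_2>0$, then \eqref{eq:cov} yields $\rho_{12}\geq\rho_1\rho_2$. If $\rho_1\rho_2=0$, the same inequality is trivial. By \eqref{eq:rates}, $x_{12}\geq x_1x_2$.
\end{IEEEproof}

\begin{lemma}\label{lem:outer}
Suppose that $\Xi_k(z_k)\geq0$ for all $k$ and that $\bl\notin\fT(\bz)$. Then, from some initial state, some queue grows linearly with positive probability.
\end{lemma}
\begin{IEEEproof}
Define
\[
\mathcal X=\{\bx\in[0,1]^3:\ \text{for each $i$, either}\ x_i\geq z_i\ \text{or}\ \mu_i(\bx)\geq\lambda_i\}.
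\]
This set is compact and contains $\bz$. It is closed under componentwise minima, because $\mu_i$ is nonincreasing in $x_j$ for $j\neq i$. It therefore has a least element $\bx^*\preceq\bz$.

Let $U=\{k:\mu_k(\bx^*)<\lambda_k\}$. This set is nonempty because $\bl\notin\fT(\bz)$, and $x_k^*=z_k$ for $k\in U$. For $i\notin U$ we have $\mu_i(\bx^*)=\lambda_i$, since otherwise $x_i^*$ could be lowered within $\mathcal X$. We claim that at every regular time of a fluid limit of $\mathcal H_U$,
\begin{equation}\label{eq:claim}
d_k\leq\mu_k(\bx^*)\qquad\text{for all }k\in U.
\end{equation}

A node with $\lambda_i=0$ lies outside $U$ and never transmits. Suppose first that at most one node with a positive arrival rate is not backlogged. By Lemma \ref{lem:fluid}(b), $f$ is a product law, so $d_i=\mu_i(\bx)$ for all $i$. Each node has $x_i\geq z_i$ or $d_i=\lambda_i$. Hence $\bx\in\mathcal X$ and $\bx\succeq\bx^*$. Since $x_k=z_k=x_k^*$ for $k\in U$, the claim follows from the monotonicity of $\mu_k$.

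Otherwise, after relabeling, $U=\{3\}$, $\bar Q_1=\bar Q_2=0$ and $\lambda_1\lambda_2>0$. From $\mu_j(\bx^*)=\lambda_j>0$ we get $p_j,s_j,\Delta_j>0$ for $j=1,2$, with $z=z_3$. Both $(x_1,x_2,x_{12})$ and $(x_1^*,x_2^*,x_1^*x_2^*)$ satisfy \eqref{eq:flow}, so \eqref{eq:compare} applies. There are two cases.
\begin{itemize}
\item If $\bar B_j=0$ for some $j\in\{1,2\}$, then $x_j=\delta_j\geq x_j^*$.
\item If $\bar B_1\bar B_2>0$, then $x_{12}\geq x_1x_2$ by Lemma \ref{lem:fluid}(c). Thus $\mu_j(\bx)=s_jx_j-\Delta_jx_1x_2\geq\lambda_j$ for $j=1,2$. So $\bx\in\mathcal X$, and again $x_j\geq x_j^*$.
\end{itemize}
In either case the first identity in \eqref{eq:compare} gives $h\geq0$, and the second gives \eqref{eq:claim}.

Integrating \eqref{eq:claim} over $[0,1]$ in every fluid limit, we obtain almost surely
\[
\liminf_{n\to\infty}\frac1n\sum_{u<n}\big(A_k(u)-D_k(u)\big)\geq\lambda_k-\mu_k(\bx^*)>0,\qquad k\in U.
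\]
For some integer $L$, with positive probability, all these partial sums exceed $-L$ at all times. Start the original system like $\mathcal H_U$, but with $Q_k(0)=L$ for $k\in U$, and use the same random inputs. On that event the queues in $U$ never empty, so the two systems make the same transmissions forever. The queues in $U$ then grow linearly.
\end{IEEEproof}

If $\lambda_i<1$ and $p_i\delta_i<1$ for all $i$, the initial state just used can be reached from the empty state, apart from the irrelevant levels of batteries with $\delta_i=1$. The conclusion then also holds for a system started empty.

\subsection{Proof of the Inclusion and of Theorem \ref{thm:main}(i)}

Let $\bl\preceq\boldsymbol\mu(\bx)$ with $\bx\preceq\bd$, and let $\bp=(1-\varepsilon)\bx$ with $0<\varepsilon<1/2$. Then $p_i<\delta_i$ and $\mu_i(\bp)\geq(1-\varepsilon)\lambda_i$ for all $i$. By Lemma \ref{lem:inner}, the vector $(1-2\varepsilon)\bl$ is stable. Hence $\fT(\bd)\subseteq\fS(\bd)$.

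Under the hypothesis of (i), Lemma \ref{lem:outer} gives $\fS(\bd,\bp)\subseteq\fT(\bz)\subseteq\fT(\bd)$ for every $\bp$. Since $\fT(\bd)$ is closed, $\fS(\bd)=\fT(\bd)$.\hfill$\blacksquare$

\section{The Impact of Weak Mutual Interference}\label{sec:strict}

We now prove Theorem \ref{thm:main}(ii). Suppose that $\Xi_3(\delta_3)<0$. If $s_j=0$, then $\Delta_j=0$ and $\Xi_3=0$. So $s_1$ and $s_2$ are positive at $z=\delta_3$, and they are no smaller for $z\leq\delta_3$. We take $\lambda_1=\lambda_2=\varepsilon$, with $\varepsilon>0$ small.

\emph{Step 1: the largest $\lambda_3$ allowed by $\fT(\bd)$.} For $z\in[0,\delta_3]$, let $w$ be the smaller root of
\[
s_1s_2w=(\varepsilon+\Delta_1w)(\varepsilon+\Delta_2w).
\]
Explicitly, $w=2\varepsilon^2/\big(b+\sqrt{b^2-4\Delta_1\Delta_2\varepsilon^2}\big)$, where $b=s_1s_2-\varepsilon(\Delta_1+\Delta_2)$. Put $x_j^*=(\varepsilon+\Delta_jw)/s_j$. Then $x_1^*x_2^*=w$, and $(x_1^*,x_2^*,w)$ satisfies \eqref{eq:flow}.

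Suppose that $s_jx_j-\Delta_jx_1x_2\geq\varepsilon$ for $j=1,2$. Multiplying the inequalities $s_jx_j\geq\varepsilon+\Delta_jx_1x_2$ shows that $x_1x_2\geq w$, and hence $x_j\geq x_j^*$. Consequently $\mu_3(x_1,x_2,z)\leq\phi(z)\triangleq\mu_3(x_1^*,x_2^*,z)$.

The functions $x_j^*$ and their derivatives in $z$ are $O(\varepsilon)$, uniformly on $[0,\delta_3]$. Therefore $\phi'(z)=q_{3|\{3\}}+O(\varepsilon)>0$ for small $\varepsilon$, and
\begin{equation}\label{eq:Tbound}
(\varepsilon,\varepsilon,\lambda_3)\in\fT(\bd)\quad\Longrightarrow\quad\lambda_3\leq\phi(\delta_3).
\end{equation}

\emph{Step 2: strictly positive correlation.} Let $p_j=\delta_j/2$ for $j=1,2$. In the reduced chain, a nonempty queue $j$ is served with probability at least $p_j(s_j-\Delta_j/2)\geq p_js_j/2$. Fix $\varepsilon$ small enough for Step 1 and below both values $p_js_j/2$ at $z=\delta_3$. Each queue is then dominated by a stable Bernoulli queue that does not depend on $z\leq\delta_3$.

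The state $(0,0)$ is accessible from every state and has a self-loop. The chain is therefore ergodic, with a unique stationary law $\nu_z$, and $\nu_z(0,0)>0$. The laws $\nu_z$ are tight and the kernel is continuous in $z$. By uniqueness, $\nu_z$ is continuous in $z$, and so is the stationary throughput $d_3(z)$ of node 3.

Take $z=\delta_3$. The stationary frequencies satisfy \eqref{eq:rates} and \eqref{eq:flow}, and $\rho_j>0$ because $p_j<1$. Choose $r=(\rho_1,\rho_2)$. By \eqref{eq:tail} and the ergodic theorem, every bounded $\gamma$ with $e^\gamma\geq g_r$ has nonnegative mean under $\nu_z$. Taking $\gamma=g_r-1$ and using \eqref{eq:cov}, we get $\rho_{12}\geq\rho_1\rho_2$.

Suppose that equality held. Then $x_{12}=x_1x_2$, so the linear terms in \eqref{eq:g} vanish by \eqref{eq:flow}, and $g_r-1=c\,\xi_1\xi_2$ has mean zero. Its value at $(0,0)$ is $c>0$. Lowering that value to $\log(1+c)$ produces an admissible $\gamma$ with negative mean, which is a contradiction. Hence $x_{12}>x_1x_2$.

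By \eqref{eq:flow}, $s_jx_j-\Delta_jx_1x_2>\varepsilon$ for $j=1,2$, so Step 1 gives $x_1x_2\geq w$. Thus $h=x_{12}-w>0$. Since $\Xi_3(\delta_3)<0$, \eqref{eq:compare} yields $d_3(\delta_3)>\phi(\delta_3)$.

\emph{Step 3: a stable point outside $\fT(\bd)$.} By continuity, we can choose $p_3<\delta_3$ and $\lambda_3$ with
\[
\phi(\delta_3)<\lambda_3<d_3(p_3).
\]
The unconstrained system is dominated by the one in which node 3 is saturated. There, queues 1 and 2 follow the ergodic reduced chain. The service offered to node 3 couples in finite time with a stationary ergodic process of mean $d_3(p_3)$, and it is independent of the arrivals at node 3. By Loynes' theorem, all three queues are stable. Lemma \ref{lem:inner} now gives $(\varepsilon,\varepsilon,\lambda_3)\in\fS(\bd,\bp)$. By \eqref{eq:Tbound}, this point lies outside $\fT(\bd)$.\hfill$\blacksquare$

\section{Concluding Remarks}\label{sec:conclusion}

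With two nodes, at most one queue is unsaturated on the stability boundary, and correlation between queues plays no role. With three nodes, two queues may be unsaturated. We showed that they are positively correlated, and that the sign of $\Xi_k$ decides whether this correlation harms or helps the remaining node. This gives the exact three-node region on the collision channel, and an exact criterion for the equality of the two regions under Rayleigh fading.

The conjecture remains open on the collision channel with four or more nodes. The computation of Lemma \ref{lem:key} can be carried out for more queues, but it then bounds only one weighted sum of pairwise and higher correlations, which is not the sum that the converse needs. We have also not determined $\fS(\bd)$ when it exceeds $\fT(\bd)$, and we have not treated finite batteries.

\appendices
\section{On the Sign of $\Xi_k$ under Rayleigh Fading}

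Since $W_i$ is exponential with mean $G_i$, conditioning on the interference in \eqref{eq:sinr} gives
\[
q_{i|\M}=e^{-\theta N_0/G_i}\prod_{j\in\M\setminus\{i\}}(1-a_{ij}),\qquad a_{ij}=\frac{\theta G_j}{G_i+\theta G_j}.
\]
Hence $s_i>0$, $\Delta_i=a_{ij}s_i$, $\alpha_i=q_{k|\{k\}}a_{ki}$ and $\Gamma=q_{k|\{k\}}a_{ki}a_{kj}$. It follows that
\begin{align*}
\frac{\Xi_k(z)}{q_{k|\{k\}}\,s_is_j\,a_{ki}a_{kj}}
&=\frac{G_k+\theta G_j}{G_i+\theta G_j}+\frac{G_k+\theta G_i}{G_j+\theta G_i}-1\\
&=\frac{(1+\theta)G_iG_j}{(G_i+\theta G_j)(G_j+\theta G_i)}\Big(\theta+\frac{G_k}{G_i}+\frac{G_k}{G_j}-1\Big).
\end{align*}
The sign of $\Xi_k(z)$ is therefore independent of $z$. It is positive for $k=1,2$, because then $G_k/G_3\geq1$. The case $k=3$, together with Theorem \ref{thm:main}, gives Corollary \ref{cor:rayleigh}.

\end{document}
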